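# Homotopy Gerstenhaber algebras are derived F-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merkulov proved that the formal moduli space $M$ of a homotopy Gerstenhaber algebra is an $F_\infty$-manifold, and left open the problem of describing the full geometric structure. We show that a homotopy Gerstenhaber algebra is equivalent to a formal dg manifold with a multiplication on its tangent complex and a coisotropic structure on the derived spectral cover in $T^*[2]M$. The same holds for $P_n$-algebras for every $n$. We also show that the converse of Merkulov's theorem fails, with a new obstruction at every order. Finally, for 2-periodic algebras with even cohomology, the ordinary $F$-manifold is a complete invariant when its spectral cover is smooth, but need not be when it is only generically semisimple.

## 1. Introduction

The ground field $k$ has characteristic zero.

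### Known results

An $F$-manifold [HM] is a manifold with a commutative associative $\mathcal O$-bilinear product $\circ$ on vector fields satisfying the Hertling–Manin identity
$$L_{X\circ Y}(\circ)=X\circ L_Y(\circ)+Y\circ L_X(\circ).$$

Merkulov [Me, Theorems B and E] proved that the formal dg manifold $(M,Q)$ attached to a $G_\infty$-algebra is an $F_\infty$-manifold. This means that its tangent sheaf carries an $\mathcal O$-linear $C_\infty$-structure $\mu$ satisfying the Hertling–Manin identity up to homotopy. He used a tower of operads
$$L_\infty=G_\infty^{(1)}\to G_\infty^{(2)}\to G_\infty^{(3)}\to\cdots\to G_\infty .$$
Level 1 gives $Q$, level 2 gives $\mu$, and the equations of level 3 give the integrability condition. He noted [Me, §4.10] that there was "no complete picture of the geometric object behind a homotopy class of minimal $G_\infty$-algebras".

The closest later results are the following.

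* Hertling, Manin and Teleman [HMT, Theorem 2.5] proved that a unital commutative associative product on $T_M$ satisfies the Hertling–Manin identity if and only if the ideal of its *spectral cover* $\operatorname{Spec}(T_M,\circ)\subset T^*M$ is closed under the Poisson bracket. No differential or homotopies are involved.
* Dotsenko [D] determined the operad of $F$-manifold algebras and compared its minimal model with Merkulov's definition.
* Melani [Ml] identified $P_n$-structures on a commutative dg algebra with Maurer–Cartan elements in its polyvector fields. Derived coisotropic structures were developed in [MS], and were related to moment maps in [Sa].

To my knowledge, Merkulov's theorem has remained the strongest statement about the $F$-geometry of the moduli space of a general $G_\infty$-algebra.

### New results

A $P_n$-algebra is a non-unital graded commutative algebra with a Poisson bracket of degree $1-n$. Gerstenhaber algebras are the case $n=2$.

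A *derived $F$-manifold*, defined precisely in §2, has three ingredients:

1. a formal pointed dg manifold $(M,Q)$;
2. a derived spectral cover $Z\to T^*[n]M$;
3. a coisotropic structure on $Z$, in the form of a Batalin–Fradkin–Vilkovisky (BFV) charge.

**Theorem A.** For every $n\in\mathbb Z$ there is an explicit bijection
$$\left\{\begin{matrix}\text{minimal homotopy }P_n\text{-algebras}\\ \text{up to }\infty\text{-isomorphism}\end{matrix}\right\}\ \xrightarrow{\ \sim\ }\ \left\{\begin{matrix}\text{minimal derived }F\text{-manifolds}\\ \text{up to equivalence}\end{matrix}\right\}.$$
For $n=2$, the dg manifold and the multiplication attached to an algebra are Merkulov's. The algebra is recovered from the functions on the fibre of $Z$ over the base point. No finiteness or boundedness assumption is needed.

In particular, all the extended moduli spaces considered in [Me] are derived $F$-manifolds, and this structure determines the controlling $G_\infty$-algebra up to quasi-isomorphism.

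The next theorem identifies every level of the tower. It is a derived version of the theorem of [HMT].

**Theorem B.** Let $(Q,\mu)$ be a structure of level 2, and let $R$ be any model quasi-isomorphic to its derived spectral cover. For $2\le N\le\infty$ there are bijections, compatible with lowering $N$,
$$\frac{\{\text{structures of level }N\text{ extending }(Q,\mu)\}}{\text{isotopy}}\ \cong\ \frac{\{\text{coisotropic structures of order }N\text{ on }R\}}{\text{gauge}} .$$

No finite part of the coisotropic structure suffices.

**Theorem C.** Let $n=2$ and $N\ge3$.

(a) There is a 5-dimensional structure of level $N$, with $Q=0$, whose multiplication $\mu$ underlies no structure of level $N+1$. In particular, $\mu$ satisfies Merkulov's integrability condition but comes from no $G_\infty$-structure.

(b) There are non-isomorphic 3-dimensional minimal $G_\infty$-algebras that agree at level $N$.

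Finally, consider $\mathbb Z/2$-graded minimal $G_\infty$-algebras that are finite-dimensional and purely even. Each has $Q=0$ and so gives an ordinary formal $F$-manifold.

**Theorem D.** (a) If the $F$-manifold of such an algebra has a unit and a smooth spectral cover, that is, if $(T_M,\circ)$ is a regular ring, then it determines the algebra up to $\infty$-isomorphism.

(b) There are two non-isomorphic such algebras of dimension 8 with the same unital, generically semisimple $F$-manifold.

Part (a) applies to the $F$-manifold of every isolated hypersurface singularity, by [HMT, Theorem 2.7].

**Credit for methods.** Charges on Koszul–Tate resolutions come from [FHST, St], and comparing resolutions by enlarging them is in the spirit of [FK]. Lemma 1 is the Goldman–Millson argument [GM]. Using the Harrison complex to study $P_n$-algebras goes back to Tamarkin [T]. The central observation here is that Melani's algebra of polyvector fields, with half of its variables reinterpreted, is the BFV algebra of the spectral cover. We work with BFV charges throughout; a comparison with the definition in [MS] is neither used nor claimed.

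## 2. Definitions and the construction

Gradings are cohomological, and $n$ is fixed. All maps between algebras of formal series are continuous.

### 2.1. Homotopy $P_n$-algebras

Let $V$ be a graded vector space. Let $C(V)=\bigoplus_{r\ge1}C_r$ be the cofree conilpotent Lie coalgebra on $V[1]$, shifted by $[-1]$, so that $C_1=V$. We call $r$ the *length*.

The dual of $C(V)[n]$ is the completed free Lie algebra, with bracket of degree $1-n$, on the linear coordinates $t^a$ of $V[n]$. The dual $G$ of $\operatorname{Sym}(C(V)[n])$ is the completed free unital $P_n$-algebra on the $t^a$. Let $\mathfrak d$ be the Lie algebra of derivations of both operations of $G$. They are freely determined by their values on the $t^a$.

A *homotopy $P_n$-structure* on $V$ is an element $\delta\in\mathfrak d$ of degree 1, without constant terms, such that $\delta^2=0$ (see [T] and [Me, §2.6]). An *$\infty$-isomorphism* is an isomorphism of the dg algebras $(G,\delta)$. The structure is *minimal* if the induced differential on $V$ is zero.

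Let $I^N\subset G$ be the closed ideal generated by products of $N$ brackets, and put $I^\infty=0$. A *structure of level $N$* is defined in the same way, except that $\delta$ is given modulo $I^N$ and $\delta^2\equiv0 \pmod{I^N}$. For $n=2$ this is Merkulov's $G_\infty^{(N)}$-structure. An *isotopy* is conjugation by $e^h$, where $h\in\mathfrak d$ has degree 0 and values in $I^2$.

A dg algebra is *semi-free* over a subalgebra if it is obtained by adjoining free generators in a sequence of steps, the differential of each generator lying in the previous step. Semi-free modules are defined likewise. We use the following standard facts.

**(F1)** [LV, Chs. 10–11] Every homotopy $P_n$-algebra is $\infty$-quasi-isomorphic to a dg $P_n$-algebra. It is also $\infty$-isomorphic to the direct sum of a minimal algebra and an acyclic one. Quasi-isomorphic algebras have $\infty$-isomorphic minimal parts.

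**(F2)** [LV, Chs. 10, 11, 13] The cobar differential $\partial$ on $\operatorname{Sym}^{\ge1}C(V)$ has cohomology $V$. If $V\hookrightarrow A$ is a quasi-isomorphism into a non-unital commutative dg algebra, then $V$ has a $C_\infty$-structure for which the inclusion extends to a dg algebra map from the bar–cobar construction $\operatorname{Sym}^{\ge1}C(V)$ to $A$.

**(F3)** [Hi] If $K$ is a semi-free module, then $\operatorname{Hom}(K,-)$ preserves quasi-isomorphisms. A quasi-isomorphism $A\to A'$ of semi-free commutative $B$-algebras induces a homotopy equivalence $A'\otimes_A\Omega^1_{A/B}\to\Omega^1_{A'/B}$.

**(F4)** A $\widehat P_n$-algebra is a commutative dg algebra with a shifted $L_\infty$-structure whose brackets are multiderivations. The map of operads $\widehat P_n\to P_n$ is a quasi-isomorphism [Ml]. Hence dg $P_n$-algebras that are quasi-isomorphic as $\widehat P_n$-algebras are quasi-isomorphic as $P_n$-algebras [Hi, Theorem 4.7.4].

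### 2.2. The BFV algebra

For a graded vector space $U$, put
$$\mathcal B(U)=\prod_{m\ge0}\operatorname{Hom}\big(\operatorname{Sym}^m(U[n]),\operatorname{Sym}U\big).$$
Choose a basis $q_\alpha$ of $U$ and dual variables $x^\alpha$ of degree $n-|q_\alpha|$. Elements of $\mathcal B(U)$ are formal series in $x$ whose coefficients are polynomials in $q$. The degree in $x$ is called the *order*.

The rule $\{q_\alpha,x^\beta\}=\delta_\alpha^\beta$ defines a Poisson bracket of degree $-n$; each coefficient of a bracket is a finite sum. This is the Schouten bracket of shifted polyvector fields on $\operatorname{Sym}U$. We regard $\mathcal B(U)$ as a graded Lie algebra after shifting by $n$.

Let $M$ be the formal neighbourhood of $0$ in $V[n]$, with ring of functions $\mathcal O=k[[t]]$. Then $S=\mathcal B(V)$, with variables $(t,p)$, is the algebra of functions on $T^*[n]M$. Its part linear in $p$ is $T=T_M[-n]$.

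Now let $V\subset U$. Choose a complement $W$, and write $q=(p,y)$ and $x=(t,\eta)$. The variables $\eta$ are the *ghosts*. Let $I^j\subset\mathcal B=\mathcal B(U)$ consist of the series of degree at least $j$ in the ghosts. Put
$$R=\mathcal B/I=S\,\widehat\otimes\operatorname{Sym}W,\qquad R_0=R|_{t=0}=\operatorname{Sym}U.$$
A bar, as in $\bar{\mathcal B},\bar I^j,\bar R,\bar R_0$, denotes the elements that vanish at $q=0$. We have
$$\{I^i,I^j\}\subset I^{i+j-1},\qquad \{S,I^j\}\subset I^j .\tag{1}$$
Thus $\mathfrak f(U)=T\oplus\bar I$ is a Lie subalgebra, and it acts on $R$. Neither $I^j$ nor $\mathfrak f(U)$ depends on $W$.

### 2.3. Derived $F$-manifolds

Let $Q\in T$ be a homological vector field vanishing at the origin.

**Definition 1.** A *model* over $(M,Q)$ is an algebra $R$ as above, with a differential $d$ that extends $\{Q,-\}$ on $S$ and preserves $\bar R$, such that the fibre $(R_0,d_0)$ is semi-free over $\operatorname{Sym}V$.

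A *quasi-isomorphism* of models is a dg $S$-algebra map that preserves the barred ideals and is a quasi-isomorphism at $t=0$. It is an *extension* if it is induced by an inclusion $U\subset U'$.

A model is a *spectral cover* if $V\to\bar R_0$ is a quasi-isomorphism.

A model is a Koszul–Tate presentation of a derived scheme $Z\to T^*[n]M$, together with a lift of the zero section. The zero section is present because our algebras are non-unital.

For a spectral cover, the $t$-adic filtration shows that $T\to\bar R$ is a quasi-isomorphism. So the tangent complex inherits a multiplication, and $Z$ is the derived spectrum of $\mathcal O\oplus T$.

The differential of a model is induced by
$$\omega=Q+\sum_i\pm\,\eta^i\,d(y_i)\in\mathfrak f(U).$$
An element of $\mathfrak f(U)$ acts trivially on $R$ exactly when it lies in $\bar I^2$. Hence $d^2=0$ is equivalent to $\{\omega,\omega\}\in\bar I^2$.

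**Definition 2.** A *coisotropic structure of order $N$* on a model is an element $\Theta\in\omega+\bar I^2$ of degree $n+1$, given modulo $\bar I^N$, such that
$$\{\Theta,\Theta\}\equiv0\pmod{\bar I^N}.$$
For $N=\infty$ we simply say *coisotropic structure*. The *gauge transformations* are the maps $e^{\{h,-\}}$ with $h\in\bar I^2$ of degree $n$.

For the Koszul–Tate resolution of an ordinary subscheme, a BFV charge exists exactly when the ideal is closed under the bracket, and it is then unique up to gauge [FHST, St]. For a derived subscheme it is additional structure.

**Definition 3.** A *derived $F$-manifold* is a formal pointed dg manifold with a spectral cover and a coisotropic structure on it. It is determined by the data $(V\subset U,\Theta)$. It is *minimal* if $Q$ has no linear part. *Equivalence* is generated by the following operations.

* **(E1)** Linear isomorphisms of pairs $V\subset U$.
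* **(E2)** Canonical transformations $e^{\{h,-\}}$, with $h\in\mathfrak f(U)$ of degree $n$ and order at least 2.
* **(E3)** Extensions $U\subset U'$ for which $\Theta'$ becomes $\Theta$ when the new ghosts are set to zero.

The first two operations change the coordinates on $M$, the generators of the model and the gauge. The third enlarges the model without changing its quasi-isomorphism type.

The cohomological form of Merkulov's theorem follows quickly from these definitions.

**Proposition 1.** If a spectral cover has a coisotropic structure of order 3, then the product on $H(T)\cong H(\bar R)$ satisfies the Hertling–Manin identity.

*Proof.* Suppose $a,b\in\bar S$ are exact in $\bar R$. Then $a\equiv\{\Theta,\alpha\}$ and $b\equiv\{\Theta,\beta\}$ modulo $I$, for some $\alpha,\beta\in\bar{\mathcal B}$. By (1), the Jacobi identity and $\{\Theta,\Theta\}\in I^3$,
$$\{a,b\}\equiv\{\{\Theta,\alpha\},\{\Theta,\beta\}\}\equiv\{\Theta,\{\alpha,\{\Theta,\beta\}\}\}\pmod I .$$
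So $\{a,b\}$ is exact in $\bar R$.

Apply this to $a=X_1X_2-X_1\circ X_2$ and $b=X_3X_4-X_3\circ X_4$. Here the $X_i\in T$ are cocycles, and $X_i\circ X_j\in T$ is a cocycle cohomologous to $X_iX_j$ in $\bar R$. Expanding $\{a,b\}$ by the Leibniz rule gives the Hertling–Manin expression, as in [HMT, (2.5)]. ∎

### 2.4. The charge of a homotopy $P_n$-algebra

Take $U=C(V)$ and $W=\bigoplus_{r\ge2}C_r$. Then $G\subset\mathcal B$ is the algebra of series in $x$. The ghosts are the Lie words of length at least 2, so the two meanings of $I^j$ agree. Vector fields on $G$ are the elements of $\mathcal B$ linear in $q$, and in this way $\mathfrak d\subset\mathfrak f(U)$.

Let $\pi\in\mathcal B$ be the element of order 1 that induces $\partial$ on $\operatorname{Sym}U$. The bracket of $G$ is the transpose of the cobracket, so
$$\pi=\tfrac12\sum\pm[x^\alpha,x^\beta]\,q_\alpha q_\beta$$
is the Poisson bivector of $G$. It is linear in the ghosts and satisfies $\{\pi,\pi\}=0$. A vector field $\theta$ lies in $\mathfrak d$ exactly when $\{\pi,\theta\}=0$. Therefore
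$$\{\pi+\delta,\pi+\delta\}=\{\delta,\delta\}\qquad(\delta\in\mathfrak d\text{ of degree }1).\tag{2}$$

Let $\delta$ be a structure of level 2, and write
$$\delta t^a\equiv Q^a(t)+\sum_i\mu^a_i(t)\,\eta^i\pmod{I^2}.$$
For $n=2$, these are Merkulov's $Q$ and $\mu$ [Me, §4.12].

By (2), $\pi+\delta$ induces a differential $\partial+b$ on $R$. The operator $b$ preserves $\mathcal O\widehat\otimes C(V)$, and it is a coderivation there because $\{\pi,\delta\}=0$. Its components with values in $T$ are $L_Q$ and, up to sign, the $\mu^a_i$. So $R$ is the bar–cobar resolution over $\mathcal O$ of the $C_\infty$-algebra $(T,\mu)$, with a unit adjoined. We call it the *derived spectral cover* $R_\mu$ of $(Q,\mu)$.

It satisfies Definition 1. For semi-freeness, adjoin the $C_r$ in increasing order of $r$, starting in each $C_r$ with the cycles of the differential induced from $V$. To see that $V\to\bar R_0$ is a quasi-isomorphism, filter $\bar R_0$ by total length and apply (F2).

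If $\delta^2=0$, then (2) shows that
$$\Sigma(V,\delta)=\big(V\subset C(V),\ \Theta=\pi+\delta\big)$$
is a derived $F$-manifold. This is the map of Theorem A.

## 3. Comparison lemmas

### 3.1. Transfer of solutions

Consider a graded Lie algebra $\mathfrak g$ with a complete filtration $F^2\supset F^3\supset\cdots$ of a subspace $F^2$, such that $[F^i,F^j]\subset F^{i+j-1}$. Let $\omega\in\mathfrak g$ have degree 1, with $[\omega,F^j]\subset F^j$ and $[\omega,\omega]\in F^2$. Then $D=[\omega,-]$ is a differential on $\operatorname{gr}^j=F^j/F^{j+1}$.

Put $F^\infty=0$. Let $\operatorname{Sol}_N(\mathfrak g)$ be the set of degree 1 elements $\Theta\in\omega+F^2$ with $[\Theta,\Theta]\in F^N$. They are taken modulo $F^N$ and modulo the action of $e^{\operatorname{ad}h}$ for $h\in F^2$ of degree 0.

**Lemma 1.** Let $f:(\mathfrak g,\omega)\to(\mathfrak g',\omega')$ be a filtered morphism that is a quasi-isomorphism on $\operatorname{gr}^j$ for all $j\ge2$. Then $f$ is bijective on $\operatorname{Sol}_N$ for $2\le N\le\infty$.

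*Proof.* We work modulo $F^N$ and induct on $j<N$, starting from $j=2$. The corrections at step $j$ lie in $F^j$, so they converge.

*Surjectivity.* Let $\Theta'$ be a solution in $\mathfrak g'$. Suppose that $\Theta\in\omega+F^2$ is such that $c=\frac12[\Theta,\Theta]$ and $b=f\Theta-\Theta'$ lie in $F^j$. In $\operatorname{gr}^j$ we have $Dc=0$ and $fc=Db$.

Since $f$ is a quasi-isomorphism there, we can write $c=Da$ and $b=fa+Dh$. Replace $\Theta$ by $\Theta-a$ and $\Theta'$ by $e^{-\operatorname{ad}h}\Theta'$. The new $c$ and $b$ lie in $F^{j+1}$.

*Injectivity.* Let $\Theta,\tilde\Theta$ be solutions in $\mathfrak g$ with $f\tilde\Theta=e^{\operatorname{ad}h}f\Theta$. Suppose that $h$ and $a=\tilde\Theta-\Theta$ lie in $F^j$. In $\operatorname{gr}^j$ we have $Da=0$ and $fa=-Dh$. So we can write $a=-Dg$ and $h=fg+Du$.

Replace $\Theta$ by $e^{\operatorname{ad}g}\Theta$, and replace $e^h$ by $e^he^{-[f\Theta,u]}e^{-fg}$, formed with the old $\Theta$. The middle factor fixes $f\Theta$, so the relation between the two solutions persists. The new $a$ and $h$ lie in $F^{j+1}$. ∎

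We apply Lemma 1 to subalgebras of $\mathfrak f(U)$, filtered either by ghost degree or by order. Write $\operatorname{gr}^{m,j}$ for the bigraded piece of order $m$ and ghost degree $j$. Only the order 1 part of $\omega$ acts on it, and it acts by the Lie derivative along $d_0$. Thus, as a complex,
$$\operatorname{gr}^{m,j}\bar{\mathcal B}=\operatorname{Hom}_{R_0}(K^{m,j},\bar R_0),\qquad K^{m,j}=\operatorname{Sym}^{m-j}(V[n])\otimes\operatorname{Sym}^j_{R_0}\big(\Omega^1_{R_0/\operatorname{Sym}V}[n]\big).\tag{3}$$
The pieces of $\mathfrak f(U)$ are the same for $j\ge1$, and $\operatorname{gr}^{m,0}\mathfrak f(U)=\operatorname{Hom}(\operatorname{Sym}^m(V[n]),V)$.

Each subalgebra used below is, as a bifiltered space, the product of its bigraded pieces. A piece of fixed order is finitely filtered by ghost degree. A piece of fixed ghost degree is completely filtered by order. Consequently, *a quasi-isomorphism on all $\operatorname{gr}^{m,j}$ with $m\ge2$ satisfies the hypothesis of Lemma 1 for both filtrations.*

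### 3.2. Normal form of a charge

**Lemma 2.** Let $U=C(V)$ and $\omega=\pi+\delta$, where $\delta$ represents a structure of level 2. The inclusions $\mathfrak d\subset\bar{\mathcal B}$ and $\mathfrak d\subset\mathfrak f(U)$ are quasi-isomorphisms on every $\operatorname{gr}^{m,j}$. Hence Lemma 1 applies to $k\pi\oplus\mathfrak d\to\mathfrak f(U)$, for both filtrations.

*Proof.* Restriction to the $t^a$ identifies $\mathfrak d$ with $\operatorname{Hom}(\operatorname{Sym}(U[n]),V)$. This identification respects both filtrations, because bracketing with a Lie word lowers neither order nor ghost degree. The map to be studied is therefore
$$\operatorname{Hom}(X,V)\to\operatorname{Hom}(X,\bar R_0),\qquad X=\operatorname{Sym}^{m-j}(V[n])\otimes\operatorname{Sym}^j(W[n]).$$

Decompose $X=\bigoplus_\ell X_\ell$ by total length. This gives complete filtrations on both sides. We compute the associated graded map and differential.

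If the $\theta(t^a)$ have length $\ell$, then the $\theta(\eta^i)$ have length greater than $\ell$. So the graded map is induced by the inclusion $V\subset\bar R_0$.

The differential sends $x^\alpha$ to terms of the form $\pm x^\beta\,\partial(d_0q_\beta)/\partial q_\alpha$. Apart from the terms induced by the differential of $V$, the generator $q_\alpha$ occurs in $d_0q_\beta$ only when $q_\beta$ is longer than $q_\alpha$.

So the graded map is the map of ordinary Hom complexes
$$\operatorname{Hom}(X_\ell,V)\to\operatorname{Hom}(X_\ell,\bar R_0).$$
It is a quasi-isomorphism because $V\to\bar R_0$ is one. Completeness gives the claim for $\bar{\mathcal B}$.

This also proves the claim for $\mathfrak f(U)$ when $j\ge1$. When $j=0$, the map to $\operatorname{gr}^{m,0}\mathfrak f(U)$ is an isomorphism. Finally, $\pi$ is central in $k\pi\oplus\mathfrak d$ and does not contribute to $F^2$ in either filtration. ∎

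### 3.3. Independence of the model

Let $R\subset R'$ be an extension, with new generators $y'$ and new ghosts $\eta'$. Put
$$\mathfrak k=\{F\in\mathfrak f(U') : F|_{\eta'=0}\text{ does not involve }y'\}.$$
The ideal $(\eta')$ is closed under brackets with itself and with $\mathcal B(U)$. So $\mathfrak k$ is a Lie subalgebra, and restriction to $\eta'=0$ is a Lie algebra map $\mathfrak k\to\mathfrak f(U)$. The element $\omega'$ lies in $\mathfrak k$ and restricts to $\omega$.

**Lemma 3.** Both maps $\mathfrak f(U)\leftarrow\mathfrak k\hookrightarrow\mathfrak f(U')$ are quasi-isomorphisms on every $\operatorname{gr}^{m,j}$.

*Proof.* For $j=0$ they are isomorphisms. For $j\ge1$, formula (3) identifies $\operatorname{gr}^{m,j}\mathfrak k$ with the fibre product of
$$\operatorname{Hom}_{R_0}(K,\bar R_0)\longrightarrow\operatorname{Hom}_{R_0}(K,\bar R_0')\longleftarrow\operatorname{Hom}_{R_0'}(K',\bar R_0'),$$
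where $K$ and $K'$ are the modules $K^{m,j}$ of the two models.

The left arrow is a quasi-isomorphism because $K$ is semi-free. The right arrow is surjective. It is a quasi-isomorphism by (F3), since symmetric powers preserve homotopy equivalences in characteristic zero. Hence both projections from the fibre product are quasi-isomorphisms. ∎

**Lemma 4.** If $\phi:R\to R'$ is a quasi-isomorphism of models, then $R$ and $R'$ have a common extension.

*Proof.* Let $E=R\,\widehat\otimes_SR'$ and $\psi=(\phi,\mathrm{id}):E\to R'$.

First work at $t=0$. Adjoin generators to $E_0$ that kill all cocycles in the kernel of $\psi_0$, send these generators to zero, and repeat. This gives a semi-free $E_0$-algebra $R_0''$, with space of new generators $W''$, and a surjection $R_0''\to R_0'$ with acyclic kernel $J_0$. Both $R_0$ and $R_0'$ include into $R''_0$ quasi-isomorphically.

Now put $R''=E\,\widehat\otimes\operatorname{Sym}W''$, extend $\psi$ by $\psi(W'')=0$, and let $J=\ker\psi$. Since $R'\subset R''$ is a section of $\psi$, the $t$-adic graded pieces of $J$ are
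$$\operatorname{gr}^iJ=\operatorname{Hom}(\operatorname{Sym}^i(V[n]),J_0),$$
and these are acyclic.

Extend the differential of $E$ to a derivation $d$ of $R''$ by lifting $d_0:W''\to J_0$ to a map $W''\to J$. Then $d^2$ is a derivation that vanishes on $E$ and takes values in $J$.

Suppose $d^2$ vanishes to order $i\ge1$ in $t$. Since $[d,d^2]=0$, its leading term is a cocycle in $\operatorname{Der}_{E_0}(R_0'',\operatorname{gr}^iJ)$. This complex is acyclic by (F3). So a correction of $d$ in order $i$ makes $d^2$ vanish to order $i+1$. In the limit $d^2=0$, and $R''$ is the required model. ∎

## 4. Proofs of Theorems A and B

### Proof of Theorem B

Use the ghost filtration, and let $\delta$ represent $(Q,\mu)$. By (2), $\operatorname{Sol}_N(k\pi\oplus\mathfrak d)$ is the left side of the asserted bijection. By definition, $\operatorname{Sol}_N(\mathfrak f(C(V)))$ is the right side for $R=R_\mu$. Lemmas 1 and 2 identify these two sets.

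By Lemma 4, any model connected to $R_\mu$ by quasi-isomorphisms is connected to it by extensions. Lemmas 1 and 3 give a bijection for each extension.

All these bijections are induced by Lie algebra maps that do not depend on $N$. They are therefore compatible with lowering $N$. ∎

### Proof of Theorem A

**Step 1: $\Sigma$ sends $\infty$-isomorphic algebras to equivalent objects.** The part of order 1 of an $\infty$-isomorphism is a Lie coalgebra isomorphism $C(V)\to C(V')$. It carries $V$ to $V'$, since these are the kernels of the cobrackets. It also preserves $\pi$, so it acts by (E1).

The remaining factor is an automorphism $g$ of $G$ such that $g-1$ raises order. Its logarithm $h$ lies in $\mathfrak d$ and has order at least 2. Then
$$e^{\{h,-\}}(\pi+\delta)=\pi+g\delta g^{-1},$$
which is an instance of (E2). This step does not use minimality.

**Step 2: surjectivity.** Let $(V\subset U,\Theta)$ be a minimal derived $F$-manifold. By (F2), there is a $C_\infty$-structure on $V$ and a quasi-isomorphism $\operatorname{Sym}C(V)\to R_0$ that is the identity on $V$. The differential of $\operatorname{Sym}C(V)$ is induced by $\pi+\delta'$, where $\delta'\in\mathfrak d$ has order 1 and square zero.

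The first part of the proof of Lemma 4 gives a semi-free algebra $\operatorname{Sym}U''$ containing both algebras quasi-isomorphically, with $U,C(V)\subset U''$. Regard these three algebras as models independent of $t$, and let $\omega$ in each case be the corresponding element of order 1. We obtain a chain
$$\mathfrak f(U)\leftarrow\mathfrak k_1\to\mathfrak f(U'')\leftarrow\mathfrak k_2\to\mathfrak f(C(V))\leftarrow k\pi\oplus\mathfrak d .$$

Filter by order. By Lemmas 1–3, every arrow is bijective on $\operatorname{Sol}_\infty$. Solutions in the algebras $\mathfrak f$ are derived $F$-manifolds, and the group acting on them is that of (E2). A solution in $\mathfrak k_1$ or $\mathfrak k_2$ is an instance of (E3).

Hence $\Theta$ is equivalent to some $\pi+\delta$ with $\delta\in\mathfrak d$ and $\delta^2=0$. The differential of $V$ has not changed, so $\delta$ is minimal.

**Step 3: the fibre.** For any derived $F$-manifold, define operations on $\bar R_0$ by
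$$\ell_m(a_1,\dots,a_m)=\{\cdots\{\{\Theta,a_1\},a_2\},\dots,a_m\}\big|_{x=0}.$$
These are multiderivations, and $\ell_1=d_0$. They are higher derived brackets of a square-zero element, so they satisfy the $L_\infty$ relations [V]. Thus $\bar R_0$ is a $\widehat P_n$-algebra, which we call $\Phi(\Theta)$.

We claim that equivalent objects have quasi-isomorphic fibres. An instance of (E1) gives an isomorphism. In an instance of (E3), the inclusion $\bar R_0\subset\bar R_0'$ is a quasi-isomorphism that preserves all the $\ell_m$.

For (E2), put
$$\tilde\Theta=e^{\tau\{h,-\}}\Theta-d\tau\cdot h .$$
Each coefficient is polynomial in $\tau$, because $h$ has order at least 2. Moreover $d_\tau\tilde\Theta+\frac12\{\tilde\Theta,\tilde\Theta\}=0$. The derived brackets of $\tilde\Theta$, with $d_\tau$ added to the first, make $k[\tau,d\tau]\otimes\bar R_0$ a $\widehat P_n$-algebra with differential $d_\tau+d_0$. Evaluation at $\tau=0$ and at $\tau=1$ gives quasi-isomorphisms onto the two fibres. This proves the claim.

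**Step 4: $\Phi\Sigma(A)\simeq A$ for every dg $P_n$-algebra $A$.** In this case $\delta t^a$ consists of terms $t^b$, $[t^b,t^c]$ and $t^bt^c$, which encode the differential, the product and the bracket. The overall sign of each operation in this dictionary is a convention. We choose the signs so that $\delta$ induces the bar differential on $C(A)$ and $\ell_2$ restricts to the bracket of $A$.

The element $\pi+\delta$ has terms of orders 1 and 2 only. So $\Phi\Sigma(A)$ is a dg $P_n$-algebra. Its underlying commutative dg algebra is the bar–cobar construction of $A$.

The counit $\varepsilon:\Phi\Sigma(A)\to A$ is a quasi-isomorphism of commutative dg algebras. It is the identity on $C_1=A$ and vanishes on $C_r$ for $r\ge2$. The order 2 part of $\delta$ raises length by one, so
$$\ell_2(C_r,C_s)\subset C_{r+s-1}.$$
Therefore $\varepsilon$ preserves brackets of generators, and hence all brackets.

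**Step 5: injectivity.** Let $H$ be a minimal algebra. By (F1), some dg $P_n$-algebra $A$ is $\infty$-isomorphic to $H\oplus K$ with $K$ acyclic.

The inclusion $H\subset H\oplus K$ induces an inclusion $\Phi\Sigma(H)\subset\Phi\Sigma(H\oplus K)$ of $\widehat P_n$-algebras, because $\pi$ and $\delta$ are natural for strict morphisms. This inclusion is a quasi-isomorphism, since the two sides contain $H$ and $H\oplus K$ quasi-isomorphically. By Steps 1, 3 and 4,
$$\Phi\Sigma(H)\simeq\Phi\Sigma(H\oplus K)\simeq\Phi\Sigma(A)\simeq A .$$
So the fibre recovers the algebra.

If $\Sigma(H)$ and $\Sigma(H')$ are equivalent, then the corresponding algebras $A$ and $A'$ are quasi-isomorphic as $\widehat P_n$-algebras. By (F4) and (F1), $H$ and $H'$ are $\infty$-isomorphic. ∎

## 5. Proof of Theorem C

Let $n=2$ and $N\ge3$. Put $\lambda=10N^2$, $\sigma=\lambda(N+1)$ and $\alpha=\lambda(N+2)$. Take five coordinates with the following degrees and auxiliary weights.

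| coordinate | $s$ | $u$ | $v$ | $w$ | $z$ |
|---|---|---|---|---|---|
| degree | $\sigma$ | $\alpha+1$ | $\sigma+2\alpha-1$ | $N\sigma+\alpha-1$ | $N\sigma+N\alpha-2$ |
| weight | $(1,0)$ | $(0,1)$ | $(1,2)$ | $(N,1)$ | $(N,N)$ |

The operator $D=[u,-]$ is an even derivation of $G$, of degree $\alpha$. By the Leibniz rule,
$$D^{N-1}(s^{N-1}Ds)=(N-1)!\,(Ds)^N+\sum_{i=0}^{N-2}Y_i\,D^{i+2}s ,$$
where $Y_i$ is a polynomial in $s,Ds,D^2s,\dots$ whose terms each contain $N-2-i$ occurrences of $D$. Define $\delta\in\mathfrak d$ of degree 1 by
$$\delta s=\delta u=0,\qquad\delta v=D^2s,\qquad\delta w=s^{N-1}Ds,\qquad\delta z=D^{N-1}w-\sum_iY_i\,D^iv .$$
For example, when $N=3$ we have $\delta z=D^2w-6sv\,Ds-s^2Dv$.

Every term contains a bracket, so $Q=0$. Since $\delta$ commutes with $D$, its square vanishes on $s,u,v,w$, and
$$\delta^2z=(N-1)!\,(Ds)^N\in I^N .$$
So $\delta$ is a structure of level $N$. Merkulov derives his integrability condition from the equations of level 3 alone [Me, §4.12], so it holds here.

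Any structure with the same $(Q,\mu)$ has the form $\delta+\xi$, where $\xi\in\mathfrak d$ has degree 1 and values in $I^2$. We show that $(\delta+\xi)^2z\notin I^{N+1}$. Below, a *monomial* is a product of Lie words.

*The derivation $\xi$ preserves weights.* A monomial of weight $(i,j)$ has at most $i+j$ letters. Its degree is therefore $i\sigma+j\alpha+e$ with $|e|\le3(i+j)$. Suppose that it occurs in the image under $\xi$ of a coordinate of weight $(i_0,j_0)$, and put
$$\Delta=(i-i_0)(N+1)+(j-j_0)(N+2).$$
Comparing degrees gives $\lambda|\Delta|\le3(i+j)+2$. Since $i_0,j_0\le N$, we also have $i+j\le|\Delta|+N(2N+3)$. Hence
$$(\lambda-3)|\Delta|\le 6N^2+9N+2<\lambda-3,$$
so $\Delta=0$. As $N+1$ and $N+2$ are coprime and $i,j\ge0$, this forces $(i,j)=(i_0,j_0)$.

*The derivation $\xi$ vanishes on $s,u,v,w$.* A monomial in $I^2$ has at least four letters and at least two brackets. The weights then give $\xi s=\xi u=\xi v=0$. A monomial of $\xi w$ must consist of $N$ letters $s$ and one letter $u$. Its degree then forces exactly one bracket, so $\xi w=0$.

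The weights also show that $\xi z$ does not involve $z$. Thus
$$(\delta+\xi)^2z=(N-1)!\,(Ds)^N+\delta(\xi z).$$

*The element $\xi z$ does not involve $w$.* In a monomial of $\xi z$ containing $w$, the other letters would be $N-1$ copies of $u$. Its degree would force $N-1$ brackets. It would then be a single Lie word, which does not lie in $I^2$.

So every term of $\delta(\xi z)$ arises by replacing a letter $v$ with $[u,[u,s]]$. Every such term has a Lie word of length at least 3 as a factor. Since $G$ is the completed symmetric algebra of the free Lie algebra, these terms cannot cancel $(Ds)^N=[u,s]^N$. The latter is nonzero modulo $I^{N+1}$ because $[u,s]$ is even. This proves (a). The conclusion also holds for every isomorphic structure of level 2, because automorphisms of $G/I^2$ lift to $G$ by freeness.

For (b), take $s,u$ as above and a coordinate $z$ of degree $N(\sigma+\alpha)-1$. Set $\delta s=\delta u=0$ and $\delta z=[u,s]^N$. This is a nonzero minimal $G_\infty$-structure that vanishes modulo $I^N$. The zero structure is isomorphic only to itself. ∎

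## 6. Proof of Theorem D

Let $V$ be finite-dimensional and purely even. Regrade by taking $n=0$ and placing $V$ in degree 0. This changes no signs, and degree in $G$ now counts brackets. A $\mathbb Z/2$-graded $G_\infty$-structure becomes a series
$$\delta=\delta_1+\delta_3+\delta_5+\cdots,\qquad\delta_w\in\mathfrak d^w,\qquad\delta^2=0 .$$

The degree 1 part of $G$ is $\operatorname{Sym}^2_{\mathcal O}\Omega^1_M$, via $[f,g]\mapsto df\,dg$. So $\delta_1$ is the tensor $\circ$ of the $F$-manifold, and an isomorphism of $F$-manifolds extends to an isomorphism of the algebras $(G,\delta_1)$. Note that $\delta_1^2=0$.

Assume that $A=(T,\circ)$ has a unit. Put
$$S'=\operatorname{Sym}_{\mathcal O}T,\qquad J=\ker(S'\to A),\qquad\mathcal N=\operatorname{Hom}_A(J/J^2,A).$$
By [HMT, Theorem 2.5], $\{J,J\}\subset J$.

**Proposition 2.** Suppose that $J$ is locally generated by a regular sequence. Then
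$$H^w(\mathfrak d,[\delta_1,-])\cong H^w\big(\textstyle\bigwedge^\bullet_A\mathcal N,d_1\big),$$
where $d_1$ is a square-zero derivation of degree 1 with $(d_1a)(f)=\pm\{f,a\}$ for $a\in A$ and $f\in J$.

*Proof.* By Lemma 2 and completeness, the left side is the cohomology of $\bar{\mathcal B}$ with differential $\{\pi+\delta_1,-\}$. We compute it with the ghost filtration.

The uncompleted algebra $R'=\mathcal O\otimes\operatorname{Sym}C(V)$ is a semi-free resolution of $\mathcal O\oplus A\cong\mathcal O\times A$ over $S'$. Since $A$ is a localization of $\mathcal O\times A$, the complex $\mathbb L=A\otimes_{R'}\Omega^1_{R'/S'}$ is the cotangent complex of $A$ over $S'$. By the hypothesis on $J$, it is homotopy equivalent to $(J/J^2)[1]$ [Q].

The counit $\bar R\to A$ is a quasi-isomorphism. It therefore induces quasi-isomorphisms, compatible with products,
$$\operatorname{gr}^j\bar{\mathcal B}=\operatorname{Hom}_{R'}(\operatorname{Sym}^j\Omega^1_{R'/S'},\bar R)\ \to\ \operatorname{Hom}_A(\operatorname{Sym}^j\mathbb L,A)\ \simeq\ \textstyle\bigwedge^j\mathcal N[-j].$$
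So the first page of the multiplicative spectral sequence is $\bigwedge^\bullet\mathcal N$, with $\bigwedge^j\mathcal N$ in filtration $j$ and total degree $j$.

By completeness, $H^w(\bar I^j)=0$ for $j>w$. Each cohomology group can thus be computed in a quotient with a finite filtration, and it equals the cohomology of the first page.

Finally, for $a\in T$,
$$\{\pi+\delta_1,a\}\equiv\sum_i\pm\eta^i\{d(y_i),a\}\pmod{I^2}.$$
Only the $y_i$ of degree $-1$ contribute after applying the counit. For these, the classes of $d(y_i)$ give the identification $H^{-1}(\mathbb L)=J/J^2$. This is the stated formula for $d_1$. ∎

### Proof of (a)

Let $r=\dim V$. The regular ring $A$ is finite and free over $\mathcal O$. By Cohen's theorem it is a product of rings $k_i[[z_1,\dots,z_r]]$, with $k_i$ finite over $k$.

Since $S'$ is also regular, $J$ is locally generated by a regular sequence of length $r$. The conormal sequence of continuous differentials then exhibits $J/J^2$ as a direct summand of rank $r$ in $A\otimes\Omega^1_{S'}$.

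The map $f\mapsto\{f,-\}$ therefore sends $J/J^2$ isomorphically onto a direct summand of rank $r$ in $A\otimes\operatorname{Der}S'$. This summand lies in $\operatorname{Der}A$ because $\{J,J\}\subset J$. Since $\operatorname{Der}A$ also has rank $r$, they are equal.

Thus $\mathcal N\cong\Omega^1_A$, with $d_1$ equal to the de Rham differential on $A$. Both differentials are square-zero derivations, and $\bigwedge^\bullet\mathcal N$ is generated by $A$ and $d_1A$, so they agree everywhere. The formal Poincaré lemma and Proposition 2 give
$$H^w(\mathfrak d,[\delta_1,-])=0\qquad(w\ge1).$$

Now let $\delta_w$, with $w\ge3$, be the first nonzero term of $\delta-\delta_1$. It is a cocycle, so $\delta_w=[\delta_1,h]$ for some $h$ of even degree $w-1\ge2$. Conjugation by $e^h$ removes this term without changing earlier ones. Iterating gives a convergent product of automorphisms that carries $\delta$ to $\delta_1$. Since $\delta_1$ is determined by the $F$-manifold, (a) follows. ∎

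### Proof of (b)

Take eight coordinates $t_E$, indexed by the subsets $E\subset\{1,2,3\}$, with momenta $p_E$. Write $t_i,p_i$ when $E=\{i\}$. Put
$$h=\sum_{|E|\ne1}t_E\prod_{i\in E}p_i,\qquad\tau_i=t_i+\frac{\partial h}{\partial p_i},$$
$$f_{\{i\}}=p_i^2-\tau_i^2,\qquad f_E=p_E-\prod_{i\in E}p_i\quad(|E|\ne1).$$

Let $\widehat S$ be the completion of $S'$ at the point where $p_\emptyset=1$ and all other variables vanish. The pairs $(\tau_i,p_i)$, together with the pairs $(t_E,f_E)$ for $|E|\ne1$, are Darboux coordinates on $\widehat S$. In particular, the eight functions $f_E$ Poisson commute.

Let $A=\widehat S/(f_E)$. Then
$$A/(t)=k[p_1,p_2,p_3]/(p_1^2,p_2^2,p_3^2),$$
and the $p_E$ form a basis of this algebra. So $(f,t)$ is a regular sequence, and $A$ is a free $\mathcal O$-module with basis $p_E$. Hence $T\to A$ is an isomorphism.

By [HMT, Theorem 2.5], the resulting product on $T$ defines an $F$-manifold with unit. Its derivation $\delta_1$ has square zero, since the two components of $\delta_1^2$ are the associator and the Hertling–Manin tensor [Me, §4.12].

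With $a_i=p_i+\tau_i$ and $b_i=p_i-\tau_i$, we have
$$A=k[[a_i,b_i,t_E:\ 1\le i\le3,\ |E|\ne1]]/(a_1b_1,a_2b_2,a_3b_3).$$
This ring is reduced, so the $F$-manifold is generically semisimple.

The ideal $J$ is locally generated by a regular sequence, because its completion is. So Proposition 2 applies. The derivations $\{f_E,-\}$ of $A$ are, up to nonzero constants,
$$a_i\partial_{a_i}-b_i\partial_{b_i}\quad(E=\{i\}),\qquad \partial/\partial t_E\quad(|E|\ne1).$$

Let $\theta^E\in\mathcal N$ be the basis dual to the $f_E$. Since these derivations commute, the equation $d_1^2c=0$ gives
$$\sum_E\{f_E,c\}\,d_1\theta^E=0\qquad(c\in A).$$
Take $c=t_E$ for $|E|\neq1$, and $c=a_i+b_i$. As $a_i-b_i$ is not a zero divisor, we get $d_1\theta^E=0$ for all $E$. So $(\bigwedge^\bullet\mathcal N,d_1)$ is the Koszul complex of the eight derivations.

The Poincaré lemma removes the variables $t_E$. The other three derivations act diagonally on the monomials in the $a_i,b_i$ that are nonzero in $A$, and only the monomial $1$ is killed by all three. Hence
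$$H^w(\mathfrak d,[\delta_1,-])\cong\textstyle\bigwedge^w(k^3).$$

Choose a cocycle $\delta_3$ with nonzero class. The obstructions to extending $\delta_1+\delta_3$ to a square-zero series $\delta=\delta_1+\delta_3+\delta_5+\cdots$ lie in $H^6,H^8,\dots$. These groups vanish, so such a series exists.

The structures $\delta$ and $\delta_1$ have the same $F$-manifold. Any even automorphism of $G$ factors as $g=e^{h_2+h_4+\cdots}g_0$, where $g_0$ preserves the number of brackets and $h_w\in\mathfrak d^w$. If $g\delta_1g^{-1}=\delta$, then $g_0\delta_1g_0^{-1}=\delta_1$ and $\delta_3=[h_2,\delta_1]$. This contradicts the choice of $\delta_3$, so the two structures are not isomorphic. ∎

## References

[D] V. Dotsenko, *Algebraic structures of F-manifolds via pre-Lie algebras*, Ann. Mat. Pura Appl. 198 (2019); arXiv:1706.07340.

[FHST] J. Fisch, M. Henneaux, J. Stasheff, C. Teitelboim, *Existence, uniqueness and cohomology of the classical BRST charge with ghosts of ghosts*, Comm. Math. Phys. 120 (1989).

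[FK] G. Felder, D. Kazhdan, *The classical master equation*, arXiv:1212.1631.

[GM] W. Goldman, J. Millson, *The deformation theory of representations of fundamental groups of compact Kähler manifolds*, Publ. Math. IHÉS 67 (1988).

[Hi] V. Hinich, *Homological algebra of homotopy algebras*, Comm. Algebra 25 (1997).

[HM] C. Hertling, Yu. Manin, *Weak Frobenius manifolds*, Int. Math. Res. Notices 1999, no. 6.

[HMT] C. Hertling, Yu. Manin, C. Teleman, *An update on semisimple quantum cohomology and F-manifolds*, Proc. Steklov Inst. Math. 264 (2009); arXiv:0803.2769.

[LV] J.-L. Loday, B. Vallette, *Algebraic Operads*, Springer, 2012.

[Me] S. Merkulov, *Operads, deformation theory and F-manifolds*, in: Frobenius Manifolds, Vieweg, 2004; arXiv:math/0210478.

[Ml] V. Melani, *Poisson bivectors and Poisson brackets on affine derived stacks*, Adv. Math. 288 (2016).

[MS] V. Melani, P. Safronov, *Derived coisotropic structures I: affine case*, Selecta Math. 24 (2018); arXiv:1608.01482.

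[Q] D. Quillen, *On the (co-)homology of commutative rings*, Proc. Sympos. Pure Math. 17 (1970).

[Sa] P. Safronov, *Poisson reduction as a coisotropic intersection*, Higher Structures 1 (2017).

[St] J. Stasheff, *Homological reduction of constrained Poisson algebras*, J. Differential Geom. 45 (1997).

[T] D. Tamarkin, *The deformation complex of a d-algebra is a (d+1)-algebra*, arXiv:math/0010072.

[V] Th. Voronov, *Higher derived brackets and homotopy algebras*, J. Pure Appl. Algebra 202 (2005).
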